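# A short proof of the Duarte–Klein continuity theorem for Markov cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte and Klein proved that, for totally irreducible cocycles over a strongly mixing Markov shift, the Lyapunov exponents, the Oseledets filtration and the Oseledets decomposition depend continuously on the cocycle, and Hölder continuously across gaps of the spectrum. We prove this theorem in full from Oseledets' theorem, Lévy's zero–one law and three elementary matrix inequalities. The proof uses no stationary measure on projective space, no projective transfer operator, no large deviations and no avalanche principle. The large deviation theorems on which the original proof rests follow as short corollaries.

## 1. The theorem and its history

### Setting

Let $K$ be a Borel Markov kernel on a compact metric space $\Sigma$, with stationary probability $\mu$. Assume that it is *strongly mixing*: there are $C_0>0$ and $0<\rho<1$ such that
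$$\|K^nf-\mu(f)\|_\infty\le C_0\rho^n\|f\|_\infty\qquad(n\ge0)\tag{M}$$
for all bounded Borel $f$.

Let $\mathbb P$ be the law of the stationary chain $\omega=(\omega_n)_{n\in\mathbb Z}$. By (M), the shift $T$ is ergodic. Let $\mathbb P_x$ be the law of the forward chain started at $x$, and let $\mathcal F_n$ be generated by the coordinates up to time $n$.

A *cocycle* is a Borel map $B:\Sigma^2\to\mathrm{GL}(m,\mathbb R)$ with $B$ and $B^{-1}$ bounded. Put
$$B_0=I,\qquad B_n(\omega)=B(\omega_{n-1},\omega_n)\cdots B(\omega_0,\omega_1),\qquad B_{-n}=(B_n\circ T^{-n})^{-1}.$$
Its Lyapunov exponents are $L_1(B)\ge\dots\ge L_m(B)$, and $\Lambda_k=L_1+\dots+L_k$.

We say that $B$ has a *gap at* $k<m$ if $L_k(B)>L_{k+1}(B)$. Then $\mathbb R^m=E^k_B(\omega)\oplus F^k_B(\omega)$, where the fast space $E^k_B$ is the sum of the Oseledets spaces of $L_1,\dots,L_k$, and the slow space $F^k_B$ is the sum of the others.

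For $\tau=(\tau_1<\dots<\tau_s)$, a *$\tau$-gap pattern* means a gap at every $\tau_i$, as in [3]. In that case:

- $\Lambda^\tau=(\Lambda_{\tau_1},\dots,\Lambda_{\tau_s})$;
- the *$\tau$-filtration* consists of the spaces $F^{\tau_i}$;
- the *$\tau$-decomposition* consists of $E^{\tau_1}$, the spaces $E^{\tau_{i+1}}\cap F^{\tau_i}$, and $F^{\tau_s}$.

For subspaces of equal dimension we use the metric
$$d(V,W)=\|P_V-P_W\|=\max_{v\in V,\ \|v\|=1}\operatorname{dist}(v,W)\le1,$$
where $P_V$ is the orthogonal projection. The other usual Grassmannian metrics are equivalent to it. The distance $\operatorname{dist}_\tau$ between two $\tau$-filtrations, or two $\tau$-decompositions, is the expectation of the largest distance between corresponding spaces.

The Oseledets filtration or decomposition is *continuous at* $A$ if every $\tau$-gap pattern of $A$ persists nearby and the corresponding $\tau$-object is continuous at $A$ for $\operatorname{dist}_\tau$. This is continuity in the topology of [1].

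A cocycle $A$ is *irreducible* if there is no measurable family of subspaces $V(x)$, with $0<\dim V<m$, such that $A(\omega_0,\omega_1)V(\omega_0)=V(\omega_1)$ almost surely. It is *totally irreducible* if $\wedge^kA$ is irreducible for $1\le k<m$.

**Theorem (Duarte–Klein [1, Theorem 1.1]).** *On the space of totally irreducible cocycles, with the distance $\|B-B'\|_\infty$, all Lyapunov exponents, the Oseledets filtration and the Oseledets decomposition are continuous. If $A$ has a $\tau$-gap pattern, then $\Lambda^\tau$, the $\tau$-filtration and the $\tau$-decomposition are Hölder continuous in a neighbourhood of $A$.*

We prove slightly more. For $M\ge2$, let $\mathcal B_M$ be the set of cocycles with $\|B^{\pm1}\|_\infty\le M$, with the pseudometric
$$\delta(B,B')=\mathbb E\|B_1-B'_1\|\le\|B-B'\|_\infty .$$

**Theorem A.** *Let $A\in\mathcal B_M$ and $1\le k\le m$, and suppose that $\wedge^kA$ is irreducible.*

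*(i) $\Lambda_k$ is continuous at $A$ on $(\mathcal B_M,\delta)$.*

*(ii) Suppose also that $A$ has a gap at $k$. Then so does every cocycle in a neighbourhood $\mathcal U$ of $A$, and there are $C,\theta>0$ such that for all $B,B'\in\mathcal U$,*
$$|\Lambda_k(B)-\Lambda_k(B')|+\mathbb E\,d(E^k_B,E^k_{B'})+\mathbb E\,d(F^k_B,F^k_{B'})\le C\,\delta(B,B')^\theta.\tag{1}$$

*(iii) If two indices $k<l$ both satisfy the hypotheses of (ii), then a bound of the same form holds near $A$ for $\mathbb E\,d(E^l_B\cap F^k_B,\ E^l_{B'}\cap F^k_{B'})$.*

Theorem A contains the Duarte–Klein theorem. A small sup-norm ball about $A$ lies in some $\mathcal B_M$. Part (i) gives the continuity of $L_k=\Lambda_k-\Lambda_{k-1}$, since the one-dimensional cocycle $\wedge^mA$ is always irreducible. Parts (ii) and (iii) give the Hölder statement for every gap pattern of $A$, and hence the continuity of the filtration and the decomposition.

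### Previous proofs

For independent matrices, continuity of the top exponent under irreducibility is due to Furstenberg–Kifer [4] and Hennion [5]. Hölder continuity, under strong irreducibility and contraction, is due to Le Page [7]. Bougerol [8] extended Le Page's limit theorems [6] to Markov products.

The proof in [1] starts from Bougerol's uniform growth lemma and Le Page's contraction estimate. It obtains a spectral gap for an operator on Hölder functions, and then uniform large deviations by perturbation theory. It concludes with the abstract continuity theorems of [2, 3], which are multiscale inductions based on the avalanche principle.

For the exponents alone, the simplest route I know is that of Baraviera–Duarte [9]. Cai–Durães–Klein–Melo [10] extended it to Lipschitz Markov cocycles with continuous kernels, which they also allow to vary. That route goes from contraction to a spectral gap, then to Hölder dependence of the stationary measure, and finally to Furstenberg's formula. Barrientos–Malicet [11] and Duarte–Graxinha [12] treat averaged distances in the independent case.

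Without irreducibility, Barrientos [13] recently proved pointwise Hölder continuity of a simple top exponent for independent matrices. Backes–Poletti [14] relate continuity of the exponents to qualitative continuity of the Oseledets spaces. For the full theorem, with measurable data and Hölder dependence of the Oseledets spaces, I know of no proof other than the original one.

### What is new

The contribution is the proof. It rests on two shortcuts.

1. **Hölder continuity follows directly from exponential decay of $\mathbb E[s_{k+1}(B_n)/s_k(B_n)]$**, where $s_j$ denotes the singular values (Proposition 4). One inequality compares both $B_n$ with $B_{n+1}$ and $B_n$ with $B'_n$. The subspaces come first and the exponents follow. This replaces everything after the contraction estimate in both routes above, apart from the intersection of flags.
2. **A telescoping inequality bounds the angle between the fast and slow spaces** (Lemma 1(b)). This handles the intersection of flags, and also yields the large deviation estimate.

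The remaining ideas are classical, and we prove what we need from them. Lemma 1(a) is the estimate behind Raghunathan's proof of Oseledets' theorem [15]; see also the appendix of [16]. Lemma 2 is an averaged form of Bougerol's lemma and uses the invariant subspace of [4, 5]. The small-moment argument in Proposition 3 is Le Page's. Stopping at a time of order $\log(1/\delta)$ is familiar from Brin's argument for Hölder dependence on the base point; see [17]. The angle bound is a form of Guivarc'h's regularity theorem [18]. For martingale proofs of concentration for matrix products, see [19].

## 2. Preliminaries

For $g\in\mathrm{GL}(m,\mathbb R)$, let $s_1(g)\ge\dots\ge s_m(g)$ be the singular values. Let $S_k(g)$ be the span of the last $m-k$ right singular vectors, with any choice in case of ties. The singular value decomposition gives
$$\|gv\|\ge s_k(g)\operatorname{dist}(v,S_k(g))\ \text{ for all }v,\qquad \|gv\|\le s_{k+1}(g)\|v\|\ \text{ for }v\in S_k(g).\tag{2}$$

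### Oseledets' theorem

We use the following standard form of the theorem [20]. Almost surely, $\frac1n\log s_j(B_n)\to L_j(B)$. The Oseledets spaces are equivariant, and a nonzero vector in the space of exponent $\lambda$ satisfies $\frac1n\log\|B_{\pm n}v\|\to\pm\lambda$. If $B$ has a gap at $k$, then almost surely
$$S_k(B_n)\to F^k_B=\{v:\limsup\tfrac1n\log\|B_nv\|<L_k(B)\},\qquad S_{m-k}(B_{-n})\to E^k_B.\tag{3}$$
In particular, $E^k_B$ is $\mathcal F_0$-measurable. The first statement in (3) also holds for $k=m$, with both spaces zero.

Let $J(g,V)$ be the logarithm of the factor by which $g$ multiplies volume on $V$. At a gap,
$$\Lambda_k(B)=\mathbb E\,J(B_1,E^k_B).\tag{4}$$
Indeed, call the right side $a$. By Birkhoff's theorem, $\frac1nJ(B_{\pm n},E^k_B)\to\pm a$. Hadamard's inequality, applied to the images of a basis of Oseledets vectors, gives $a\le\Lambda_k$ and $-a\le-\Lambda_k$.

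### Three inequalities

For $1\le k<m$ and $v\ne0$, put
$$\kappa(g)=\|g\|\|g^{-1}\|,\qquad\gamma_k(g)=\frac{s_{k+1}(g)}{s_k(g)},\qquad r(g,v)=\frac{\|\wedge^2g\|\,\|v\|^2}{\|gv\|^2}.$$
Recall that $\|\wedge^kg\|=s_1\cdots s_k$ and $\gamma_1(\wedge^kg)=\gamma_k(g)$. From the definitions,
$$\kappa(g)^{-1}\le\gamma_1(g)\le r(g,v)\le\kappa(g)^2,\qquad r(hg,v)\le r(h,gv)\,r(g,v).\tag{5}$$

**Lemma 1.** *Let $g,h$ be invertible and let $v$ be a unit vector.*

*(a)* $\ d(S_k(hg),S_k(g))\le\kappa(h)\,\gamma_k(g)$.

*(b)* $\ \dfrac{\|hg\|}{\|hgv\|}\le\dfrac{\|g\|}{\|gv\|}+\kappa(h)\,r(g,v)$.

*(c) If $w$ is a unit $k$-vector representing a $k$-plane that contains $v$, then*
$$\frac{\|(\wedge^kg)w\|}{\|\wedge^kg\|}\le\operatorname{dist}(v,S_k(g))+\gamma_k(g).$$

*Proof.* (a) For a unit vector $z\in S_k(hg)$, (2) gives
$$s_k(g)\operatorname{dist}(z,S_k(g))\le\|gz\|\le\|h^{-1}\|\,s_{k+1}(hg)\le\kappa(h)\,s_{k+1}(g).$$

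(b) For a unit vector $z$, write $gz=t\,gv+e$ with $e\perp gv$. Then
$$|t|\le\frac{\|g\|}{\|gv\|},\qquad\|e\|=\frac{\|gz\wedge gv\|}{\|gv\|}\le\frac{\|\wedge^2g\|}{\|gv\|}.$$
Divide $\|hgz\|\le|t|\|hgv\|+\|h\|\|e\|$ by $\|hgv\|$, use $\|hgv\|\ge\|gv\|/\|h^{-1}\|$ in the second term, and maximize over $z$.

(c) Write $w=v\wedge w'$ with $\|w'\|=1$, and $v=v'+v''$ with $v'\perp S_k(g)$ and $v''\in S_k(g)$. The image of $v'\wedge w'$ has norm at most $\|\wedge^kg\|\|v'\|$. The image of $v''\wedge w'$ has norm at most $s_{k+1}s_1\cdots s_{k-1}=\gamma_k(g)\|\wedge^kg\|$. ∎

## 3. Continuity of the exponents

Define
$$\phi^B_n(x)=\min_{\|v\|=1}\mathbb E_x\log\|B_nv\|,\qquad\Phi^B_n(x)=\mathbb E_x\log\|B_n\|.$$
The function $\phi_n^B$ is measurable, since it is also the infimum over a countable dense set of $v$. For every cocycle,
$$\mu(\phi^B_n)\le nL_1(B)\le\mu(\Phi^B_n).\tag{6}$$
The right inequality is subadditivity. For the left, the Markov property shows that each block of $n$ steps adds at least $\mu(\phi_n^B)$ to the expected logarithm of the length of a vector. Hence $\mathbb E\log\|B_{qn}\|\ge q\,\mu(\phi^B_n)$. Divide by $q$ and let $q\to\infty$.

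Changing one factor at a time gives, on $\mathcal B_M$,
$$\mathbb E\|B_n-B'_n\|\le nM^{n-1}\delta(B,B')\le M^{2n}\delta(B,B').\tag{7}$$
Also $\big|\log\|B_nv\|-\log\|B'_nv\|\big|\le M^n\|B_n-B'_n\|$ for unit $v$. So, for fixed $n$, both ends of (6) are continuous in $B$.

**Lemma 2.** *If $A$ is irreducible, then $\mu(\phi^A_n)/n\to L_1(A)$.*

*Proof.* Let $j$ be the multiplicity of $L_1=L_1(A)$. For every $\omega$, define the subspace
$$H(\omega)=\{v:\limsup\tfrac1n\log\|A_n(\omega)v\|<L_1\}.$$
It depends only on $(\omega_n)_{n\ge0}$ and satisfies $A_nH=H\circ T^n$. By (3), $H=\lim S_j(A_n)\ne\mathbb R^m$ almost surely. Put $p(x,v)=\mathbb P_x(v\notin H)$. The Markov property gives
$$\mathbb P_x(v\notin H\mid\mathcal F_n)=p(\omega_n,A_nv).\tag{8}$$

*Step 1: each nonzero vector avoids $H$ with positive probability.* Let $V(x)$ be the subspace $\{v:p(x,v)=0\}$. The matrix $Q(x)=\mathbb E_xP_{H^\perp}$ is defined for almost every $x$, and
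$$\langle Q(x)v,v\rangle=\mathbb E_x\operatorname{dist}(v,H)^2.$$
Thus $V=\ker Q$ almost everywhere. In particular, off a null set, $V$ is measurable and different from $\mathbb R^m$.

Applying (8) with $n=1$ to a basis of $V(x)$ shows that $A_1V(\omega_0)\subset V(\omega_1)$ almost surely. The dimensions of the two sides have the same law, so equality holds. By ergodicity the dimension is constant, and irreducibility forces $V=0$.

Hence, for almost every $x$, the least eigenvalue $\eta(x)$ of $Q(x)$ is positive, and $p(x,v)\ge\eta(x)$ for all $v\ne0$.

*Step 2: this probability is one.* By Poincaré recurrence, $\limsup\eta(\omega_n)>0$ almost surely. For almost every $x$, this statement and the forward conclusions of Oseledets' theorem hold $\mathbb P_x$-almost surely. Fix such an $x$. For each $v\ne0$, Lévy's zero–one law and (8) give
$$\mathbf 1_{\{v\notin H\}}=\lim p(\omega_n,A_nv)\ge\limsup\eta(\omega_n)>0\qquad\mathbb P_x\text{-a.s.}$$

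*Step 3: uniformity in the vector.* Let $v_n$ attain the minimum in $\phi^A_n(x)$. Every subsequence has a further subsequence along which $v_n$ tends to a unit vector $v$. By (2),
$$s_j(A_n)\operatorname{dist}(v_n,S_j(A_n))\le\|A_nv_n\|\le\|A_n\|.$$
Along that subsequence the distance tends $\mathbb P_x$-almost surely to $\operatorname{dist}(v,H)>0$, so $\frac1n\log\|A_nv_n\|\to L_1$. Bounded convergence now gives $\phi^A_n(x)/n\to L_1$. A second application, in $x$, proves the lemma. ∎

**Proof of Theorem A(i).** Let $k=1$. By (6), $L_1(B)$ lies between the continuous functions $\mu(\phi_n^B)/n$ and $\mu(\Phi_n^B)/n$. At $B=A$, both tend to $L_1(A)$. So $L_1$ is continuous at $A$.

For general $k$, use $\Lambda_k(B)=L_1(\wedge^kB)$ and the fact that $B\mapsto\wedge^kB$ is Lipschitz from $\mathcal B_M$ to the space $\mathcal B_{M^k}$ in dimension $\binom mk$. ∎

## 4. A moment estimate

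**Proposition 3.** *Let $A\in\mathcal B_M$ be irreducible, with a gap at $1$. There are a neighbourhood $\mathcal U$ of $A$ and constants $\alpha,\sigma\in(0,1)$ and $C$ such that, for all $B\in\mathcal U$, $x\in\Sigma$, unit vectors $v$ and $n\ge0$,*
$$\mathbb E_x\,r(B_n,v)^\alpha\le C\sigma^n,\tag{9}$$
$$\mathbb E_x\Big[\sup_{i\ge0}\Big(\frac{\|B_i\|}{\|B_iv\|}\Big)^{\alpha}\Big]\le C.\tag{10}$$

*Proof.* Put $b=4\log M>1$, so that $|\log r(B_n,v)|\le bn$ by (5). Let
$$\psi^B_n(x)=\max_{\|v\|=1}\mathbb E_x\log r(B_n,v)=\Phi_n^{\wedge^2B}(x)-2\phi^B_n(x).$$
Then $\mu(\psi^B_n)$ is continuous in $B$. By Lemma 2,
$$\mu(\psi^A_n)/n\to L_2(A)-L_1(A)=:-3c<0.$$
By (5), the Markov property and (M), at every point of $\Sigma$,
$$\psi^B_{q+n}\le bq+K^q\psi^B_n\le bq+C_0\rho^qbn+\mu(\psi^B_n).$$
Choose $q$ with $C_0\rho^qb\le c$. Then choose $n_0$ with $cn_0\ge bq+1$ and $\mu(\psi^A_{n_0})<-2cn_0$. Set
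$$N=q+n_0,\qquad\mathcal U=\{B\in\mathcal B_M:\mu(\psi^B_{n_0})<-2cn_0\}.$$
For $B\in\mathcal U$ we obtain $\psi^B_N\le-1$ everywhere.

Take $\alpha=1/(2b^2N^2)$. Since $e^t\le1+t+t^2$ for $|t|\le1$,
$$\mathbb E_x\,r(B_N,v)^\alpha\le1-\alpha+\alpha^2b^2N^2=1-\alpha/2.$$
The sequence $R_n=\sup_{x,v}\mathbb E_x\,r(B_n,v)^\alpha$ is submultiplicative, by (5) and the Markov property, and $R_n\le e$ for $n<N$. Hence $R_n\le e(1-\alpha/2)^{\lfloor n/N\rfloor}$, which gives (9).

Finally, Lemma 1(b) telescopes to
$$\sup_{i\ge0}\frac{\|B_i\|}{\|B_iv\|}\le1+M^2\sum_{n\ge0}r(B_n,v).$$
Since $t\mapsto t^\alpha$ is subadditive, (9) implies (10). ∎

## 5. Hölder continuity

The next proposition does not use the Markov property. Its proof works over any invertible ergodic system.

**Proposition 4.** *Let $\mathcal U\subset\mathcal B_M$ and $0<\sigma<1$. Suppose that*
$$\mathbb E\,\gamma_k(B_n)\le C\sigma^n\qquad(B\in\mathcal U,\ n\ge0).$$
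*Then every $B\in\mathcal U$ has a gap at $k$, and (1) holds on $\mathcal U$, for some constant, with $\theta=\log(1/\sigma)/\log(M^3/\sigma)$.*

*Proof.* By Jensen's inequality,
$$L_{k+1}(B)-L_k(B)=\lim\tfrac1n\mathbb E\log\gamma_k(B_n)\le\log\sigma<0.$$
Let $B,B'\in\mathcal U$ and $\delta=\delta(B,B')$. We may assume $0<\delta\le1$, since the left side of (1) is bounded and vanishes when $\delta=0$.

*Slow spaces.* Apply Lemma 1(a) to consecutive products and use (3):
$$d(S_k(B_n),F^k_B)\le M^2\sum_{i\ge n}\gamma_k(B_i).\tag{11}$$
The same holds for $B'$.

Next put $\varepsilon_n=M^n\|B_n-B'_n\|$ and $h=B'_nB_n^{-1}$. Then $\|h^{\pm1}-I\|\le\varepsilon_n$. If $\varepsilon_n\le1$, then $\kappa(h)\le4$, and Lemma 1(a) gives
$$d(S_k(B_n),S_k(B'_n))\le4\gamma_k(B_n)+\varepsilon_n.\tag{12}$$
If $\varepsilon_n>1$, then (12) holds because $d\le1$.

Add these three bounds, take expectations and use (7):
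$$\mathbb E\,d(F^k_B,F^k_{B'})\le C'\sigma^n+M^{3n}\delta\qquad(n\ge0).$$
Choose the largest $n$ with $M^{3n}\delta\le\sigma^n$. Then $\sigma^{n+1}<\delta^\theta$, so the right side is at most $(C'+1)\sigma^{-1}\delta^\theta$.

*Fast spaces.* Repeat the argument with $S_{m-k}(B_{-n})$, which tends to $E^k_B$. The facts needed for (11) and (12) are
$$B_{-n-1}=B(\omega_{-n-1},\omega_{-n})^{-1}B_{-n},\qquad\gamma_{m-k}(B_{-n})=\gamma_k(B_n)\circ T^{-n},$$
and $\|h^{\pm1}-I\|\le\varepsilon_n\circ T^{-n}$ for $h=B'_{-n}B_{-n}^{-1}$. Since $T$ preserves $\mathbb P$, we obtain the same bound.

*Exponents.* The smooth function $J(g,V)$ is Lipschitz on the compact set where $\|g^{\pm1}\|\le M$ and $\dim V=k$. So (4) gives
$$|\Lambda_k(B)-\Lambda_k(B')|\le C''\big(\delta+\mathbb E\,d(E^k_B,E^k_{B'})\big).\qquad∎$$

**Proof of Theorem A(ii).** The cocycle $\wedge^kA$ is irreducible and has a gap at $1$. So Proposition 3 applies to $\wedge^kB$ for all $B$ near $A$. By (5), for any fixed unit $k$-vector $w$,
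$$\gamma_k(B_n)\le\gamma_k(B_n)^\alpha\le r(\wedge^kB_n,w)^\alpha.$$
Thus (9) gives the hypothesis of Proposition 4. ∎

**Proof of Theorem A(iii).** Let $B,B'$ be near $A$. Let $\pm w(\omega)$ be the unit $k$-vectors representing $E^k_B(\omega)$, and put
$$Z=\sup_{n\ge0}\frac{\|\wedge^kB_n\|}{\|(\wedge^kB_n)w\|}\ge1.$$
The space $E^k_B$ is $\mathcal F_0$-measurable. Conditioning on $\mathcal F_0$ and applying (10) to $\wedge^kB$ therefore gives $\mathbb EZ^\alpha\le C$.

Apply Lemma 1(c) to $g=B_n$ and let $n\to\infty$. Since $\gamma_k(B_n)\to0$ and $S_k(B_n)\to F^k_B$, almost surely
$$\|u\|\le Z\operatorname{dist}(u,F^k_B)\qquad\text{for all }u\in E^k_B.\tag{13}$$

Put $W=E^l_B\cap F^k_B$ and $W'=E^l_{B'}\cap F^k_{B'}$. Both have dimension $l-k$. Let
$$D=d(E^l_B,E^l_{B'})+d(F^k_B,F^k_{B'}).$$
Given a unit vector $v\in W'$, let $y$ be its orthogonal projection on $E^l_B$. Write $y=u+f$ with $u\in E^k_B$ and $f\in F^k_B$. Since $E^k_B\subset E^l_B$, we have $f\in W$. Moreover,
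$$\operatorname{dist}(u,F^k_B)=\operatorname{dist}(y,F^k_B)\le\|y-v\|+\operatorname{dist}(v,F^k_B)\le D.$$
By (13), $\|v-f\|\le\|v-y\|+\|u\|\le2ZD$. Hence
$$d(W,W')\le\min(1,2ZD)\le(2ZD)^{\alpha/2}.$$
The Cauchy–Schwarz and Jensen inequalities give
$$\mathbb E\,d(W,W')\le2\,(\mathbb EZ^\alpha)^{1/2}(\mathbb ED)^{\alpha/2}.$$
Part (ii), at $k$ and at $l$, bounds $\mathbb ED$ by a constant times a positive power of $\delta(B,B')$. ∎

This completes the proof of the Duarte–Klein theorem.

## 6. The large deviation theorems

Nothing above depends on this section. We include it to recover Theorems 1.3 and 1.2 of [1] as well.

**Theorem B.** *In each of the following cases there is $c>0$ such that*
$$\mathbb P(|X_n|>n\varepsilon)\le2e^{-c\varepsilon^2n}\qquad(n\ge1,\ \varepsilon>0).$$

*(a) $X_n=\log\|B_n\|-nL_1(B)$, where $B$ lies in the neighbourhood $\mathcal U$ of Proposition 3. The constant $c$ does not depend on $B$.*

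*(b) $X_n=\sum_{i=0}^{n-1}(\xi\circ T^i-\mathbb E\xi)$, where $\xi$ is real and $\mathcal F_0$-measurable, $|\xi|\le R$, and $|\xi(\omega)-\xi(\omega')|\le R2^{-\beta q}$ whenever $\omega_i=\omega_i'$ for $-q\le i\le0$. The constant $c$ depends only on $K$, $R$ and $\beta>0$.*

Complex observables are handled by taking real and imaginary parts.

*Proof.* It suffices to find a constant $a>0$ such that
$$|X_{j+1}-X_j|\le a,\qquad\big|\mathbb E[X_n-X_j\mid\mathcal F_j]\big|\le a\qquad(0\le j\le n).\tag{14}$$
Indeed, the martingale $Y_j=\mathbb E[X_n\mid\mathcal F_j]$ then has $|Y_0|\le a$ and increments bounded by $3a$. Azuma's inequality [21] gives
$$\mathbb P(|X_n-Y_0|\ge t)\le2e^{-t^2/(18a^2n)}.$$
If $n\varepsilon\ge2a$, take $t=n\varepsilon/2$ to get the claim with $c=1/(72a^2)$. If $n\varepsilon<2a$, the claimed bound exceeds $1$.

The first condition in (14) is clear in both cases. We check the second.

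(a) By the Markov property,
$$\phi^B_{n-j}(\omega_j)\le\mathbb E\big[\log\|B_n\|-\log\|B_j\|\ \big|\ \mathcal F_j\big]\le\Phi^B_{n-j}(\omega_j).$$
For the left inequality, test $B_n$ on a unit vector at which $B_j$ attains its norm. It remains to show that $\phi^B_n$ and $\Phi^B_n$ equal $nL_1(B)+O(1)$, uniformly in $x$, $n$ and $B$.

By (10) and Jensen's inequality, $0\le\Phi^B_n-\phi^B_n\le\alpha^{-1}\log C$. The function $f=\Phi^B_n-K\Phi^B_n$ has mean zero, and $|f|\le2\log M$ because $B_n\circ T=B(\omega_n,\omega_{n+1})B_nB_1^{-1}$. So (M) gives
$$\Phi^B_n-\mu(\Phi^B_n)=\sum_{i\ge0}K^if=O(1).$$
Together with (6), these two bounds give the required estimate.

(b) Let $q=\lfloor i/2\rfloor$. Freezing the other coordinates approximates $\xi\circ T^i$, to within $R2^{-\beta q}$, by a function of $\omega_{i-q},\dots,\omega_i$ bounded by $R$. By (M),
$$\big|\mathbb E[\xi\circ T^i\mid\mathcal F_0]-\mathbb E\xi\big|\le R\,(2^{1-\beta q}+C_0\rho^{i-q}).$$
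The right side is summable in $i$, and stationarity gives (14). ∎
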